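\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,longtable}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\MM{{\mathbb M}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\kk{{\bar k}}
\def\ab{{\mathrm{ab}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ESL}{ESL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
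\title[Generalized Kummer surfaces over arbitrary fields]
{Generalized Kummer surfaces over arbitrary fields and their zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every field $k$ we determine the finite groups, and more generally the finite group schemes, that act without translations on an abelian surface over $k$ with quotient birational to a $K3$ surface. For constant groups fixing the origin we also classify the zeta functions of these $K3$ surfaces over every finite field, and list all traces of Frobenius in the supersingular case. Some of the traces are odd.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be any field, of characteristic $p\geq 0$, with separable closure $k^s$, algebraic closure $\kk$, and Galois group $\Gamma$. Suppose that a finite group scheme $G$ acts faithfully on an abelian surface $A$ over $k$, not necessarily fixing the origin. The translations form a normal subgroup scheme of $G$, and the quotient of $A$ by it is again an abelian surface. So in studying $A/G$ we may assume that $G$ contains no non-trivial translations. Then $G$ is \'etale, and is given by the finite group $\bar G=G(k^s)$ with an action of $\Gamma$.

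\begin{deff}
A finite \'etale group scheme $G$ is \emph{a Kummer group over $k$} if it acts faithfully and without non-trivial translations on an abelian surface $A$ over $k$ so that $A/G$ is birational to a $K3$ surface.
\end{deff}

The proofs below show that we get the same class if we allow $A$ to be a torsor, or ask for birationality only over $\kk$.

Write $C_m$ for the cyclic group, $Q_{4m}$ for the binary dihedral group of order $4m$, and $\ESL_2(\FF_3)$ for the binary octahedral group. We divide the groups found by Katsura~\cite{Ka87} as follows:
\begin{align*}
\text{\emph{classical}: }& C_2,\ C_3,\ C_4,\ C_6,\ Q_8,\ Q_{12},\ \SL_2(\FF_3);\\
\text{\emph{exotic of level $5$}: }& C_5,\ C_{10},\ Q_{20},\ \SL_2(\FF_5);\\
\text{\emph{exotic of level $8$}: }& C_8,\ Q_{16},\ \ESL_2(\FF_3);\\
\text{\emph{exotic of level $12$}: }& C_{12},\ Q_{24}.
\end{align*}
The classical groups are those that occur over $\mathbb C$; see also Fujiki~\cite{Fu}. Rybakov~\cite[Theorem 1.6]{Ry24} decided which groups occur over a given field, assuming that $k$ is perfect, $p>2$, and $G$ is constant, has order prime to $p$, and fixes the origin. Gonzalez-Hernandez~\cite{GH} recently treated groups of order divisible by $p$ that fix the origin, over algebraically closed fields. Our main theorem needs none of these assumptions.

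Section~\ref{geom} contains the geometric part of the argument, and in Section~\ref{arith} we prove the following statement. Denote by $G^\ab$ the abelianization of $G$. Note that if $G\subset\SL_{2,k}$, and $\bar G$ is cyclic of order $N>2$ prime to $p$, then $G$ is the twist of $\mu_N$ by a unique character $\eps_G:\Gamma\to\{\pm1\}$.

\begin{thm}\label{main}
A finite \'etale group scheme $G$ is a Kummer group over $k$ if and only if one of the following conditions holds.
\begin{enumerate}
\item $\bar G$ is $C_2$, $C_3$, $C_4$, or $C_6$.
\item $\bar G$ is $Q_8$ or $\SL_2(\FF_3)$ with $p\neq2$, or $Q_{12}$ with $p\neq 2,3$, and $G$ embeds in $\SL_{2,k}$.
\item $\bar G=Q_{12}$, $p=2$, and $G^\ab$ is constant over the compositum $k\bar\FF_2$.
\item $\bar G$ is exotic of level $n$, $p>0$, $p\nmid|\bar G|$, $p\not\equiv\pm1\pmod n$, $G$ embeds in $\SL_{2,k}$, and
\begin{enumerate}
\item if $\bar G$ is $Q_{16}$ or $Q_{20}$, then $G^\ab$ is constant;
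\item if $\bar G=Q_{24}$, then $G^\ab$ is constant over $k\FF_{p^2}$;
\item if $\bar G$ is $C_5$ or $C_{10}$, then $\eps_G$ lifts to a character $\Gamma\to\ZZ/4\ZZ$.
\end{enumerate}
\end{enumerate}
\end{thm}

For example, $\mu_5$ is a Kummer group over $\FF_3$, while $\ZZ/5\ZZ$ is not. Over $\FF_3(t)$, the twist of $\mu_5$ by $\sqrt t$ embeds in $\SL_2$ but is not a Kummer group. For constant groups the conditions on $G^\ab$ and $\eps_G$ follow from the others, and we obtain the next result.

\begin{corollary}\label{const}
A finite group $G$ is a Kummer group over $k$ if and only if
\begin{enumerate}
\item $G$ is $C_2$, $C_3$, $C_4$, or $C_6$; or
\item $G$ is $Q_8$ or $\SL_2(\FF_3)$, $p\ne2$, and $-1$ is a sum of two squares in $k$; or
\item $G=Q_{12}$, $p\neq3$, and $-3$ is a sum of two squares in $k$; or
\item $G$ is exotic of level $n$, $p>0$, $p\nmid|G|$, $p\not\equiv\pm1\pmod n$, and $\FF_{p^2}\subset k$.
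\end{enumerate}
\end{corollary}

In the last two sections $k=\FF_q$. As in~\cite{Ry24}, \emph{a generalized Kummer surface} is a $K3$ surface $X$ that is the minimal resolution of $A/G$, where $G$ is constant and fixes the origin. The zeta functions of these surfaces were known for $G=C_2$ and odd $p$~\cite{Ry14}; their classification for all $G$ is the goal set in~\cite{Ry24}. We complete it, for all $G$ and $q$, in Section~\ref{zeta}.

If $X$ is supersingular, then $|X(k)|=1+q\Tr_X+q^2$, where $\Tr_X$ is the trace of Frobenius on the geometric N\'eron--Severi group. Rybakov~\cite[Theorem 1.7]{Ry24} realized several values of $\Tr_X$, and asked whether it is always even. In Section~\ref{traces} we find all the values, and the answer is negative.

\begin{thm}\label{main2}
The traces of supersingular generalized Kummer surfaces over $\FF_q$ are exactly the following.
\begin{center}\small
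\begin{longtable}{|c|l|l|}
\hline
$p$ & $q$ is a square & $q$ is not a square\\
\hline
$2$ & $2,3,6,7,9,19,22$ & $0,2$\\
$3$ & $0,2,4,6,8,10,14,18,22$ & $0,2,4,6,10,18,20$\\
$1\bmod 24$ & $2,4,6,14,22$ & $0,2,6,8,10,14,18$\\
$13\bmod 24$ & $2,4,6,14,22$ & $0,2,6,8,10,14,16,18,20$\\
$5\bmod 12$ & $0,2,3,4,6,7,8,9,10,14,16,19,22$ & $0,2,6,8,14,18,20$; also $4$ if $p=5$\\
$7\bmod 12$ & $0,2,4,6,8,10,14,18,22$ & $0,2,4,6,10,16,18,20$\\
$11\bmod 12$ & $0,2,3,4,6,7,8,9,10,14,16,18,19,22$ & $0,2,4,6,8,10,18,20$\\
\hline
\end{longtable}
\end{center}
\end{thm}

We do not determine the traces of arbitrary supersingular $K3$ surfaces.

\section{Preliminaries}
\subsection{Notation}
We write $\End^\circ=\End\otimes\QQ$, and $T_\ell\subset V_\ell$ for the Tate modules of $A$, where $\ell\ne p$. The contravariant Dieudonn\'e module of $\bar A=A_\kk$ is $M$, and $\varphi$ is its Frobenius. Let $\Xi$ be the character group of the multiplicative part of $\bar A[p^\infty]$. It is the \'etale $p$-adic Tate module of the dual surface $A^\vee$. If $A$ is ordinary, then $\Xi\otimes\kk$ is the cotangent space.

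An action fixing the origin is \emph{rigid} if $1-g$ is an isogeny for all $g\neq1$, and \emph{symplectic} if it has determinant $1$ on $\Lie A$. Let $\HH_r$ be the quaternion algebra over $\QQ$ ramified at $r$ and $\infty$. For $n\in\{5,8,12\}$ put $K_n=\QQ(\zeta_n+\zeta_n^{-1})$. This real quadratic field has class number one, and a prime $p\nmid n$ is inert in it if and only if $p\not\equiv\pm1\pmod n$. Let $\HH(K_n)$ be the quaternion algebra over $K_n$ ramified only at the real places. If $p$ is inert, then $\HH(K_n)\cong\HH_p\otimes K_n$.

\subsection{Group algebras}\label{orders}
Embed a classical or exotic group $G$ in the Hamilton quaternions, and let $\OO_G\subset\HH_G$ be its spans over $\ZZ$ and $\QQ$. Every rigid action of $G$ factors through $\OO_G$. The algebra $\HH_G$ is $\QQ(\zeta_m)$ for $C_m$, $\HH_2$ for $Q_8$ and $\SL_2(\FF_3)$, $\HH_3$ for $Q_{12}$, and $\HH(K_n)$ for a non-cyclic exotic group of level $n$~\cite[Theorem 4.3]{Ry24}.

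Write $Q_{4m}=\langle a,j\rangle$, where $a^m=j^2=-1$ and $jaj^{-1}=a^{-1}$. The order $\ZZ[a]\oplus\ZZ[a]j$ is an Azumaya algebra at all primes unramified in $\QQ(a)/\QQ(a+a^{-1})$. The group $\ESL_2(\FF_3)$ contains $Q_{12}$ and $Q_{16}$, and $\SL_2(\FF_5)$ contains $Q_8$ and $Q_{20}$. So for non-cyclic $G$ the ring $\OO_G\otimes\ZZ_\ell$ is a matrix algebra over its center for every prime $\ell$, except $\ell=2$ for $Q_8$, $\SL_2(\FF_3)$, $Q_{16}$; $\ell=3$ for $Q_{12}$; and $\ell=5$ for $Q_{20}$.

For $m\geq3$ an automorphism of $Q_{4m}$ has the form $a\mapsto a^u$, $j\mapsto a^vj$. It is trivial on $Q_{4m}^\ab$ if and only if $v$ is even, and inner if and only if in addition $u=\pm1$. Each of $\ESL_2(\FF_3)$ and $\SL_2(\FF_5)$ has one non-trivial outer automorphism, and it is non-trivial on $K_n$. Thus an outer automorphism of a non-cyclic exotic group is determined by its action on $K_n$ and $G^\ab$, and one of $Q_{12}$ by its action on $G^\ab$.

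\subsection{Abelian surfaces over finite fields}
For $p>0$ fix an elliptic curve $E$ over $\FF_p$ whose Frobenius $\pi$ satisfies $\pi^2=-p$. Put $\MM=\End^\circ(\bar E^2)=M(2,\HH_p)$. Every supersingular surface is geometrically isogenous to $E^2$. The next lemma is a variant of~\cite[Proposition 3.1]{Ry24}.

\begin{lemma}\label{descent}
Let $G$ be a finite subgroup of $\GL_4(\QQ)$ or of $\MM^*$, and let $F$ be an element of its normalizer. In the first case assume that $F$ is semisimple, and that its eigenvalues are algebraic integers of absolute value $\sqrt q$, two of which are $p$-adic units. In the second case assume that $F^{2m}=q^m$ for some $m>0$.

Then there are an abelian surface $A$ over $\FF_q$ and an embedding of the algebra generated by $G$ and $F$ in $\End^\circ(\bar A)$ that preserves characteristic polynomials, takes $G$ into $\Aut(\bar A)$, and takes $F$ to the Frobenius endomorphism. The Galois group acts on $G$ through conjugation by $F$.
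\end{lemma}
\begin{proof}
In the first case $G$, $F$, and $qF^{-1}$ preserve a lattice. Such lattices correspond to ordinary abelian varieties by the Deligne equivalence~\cite{De}, which is compatible with extension of the base field.

In the second case let $q=p^e$. The orbit of $T_\ell(E^2)$ under $\langle G,F\rangle$ is finite, and is a point for almost all $\ell$. The orbit of $M(E^2)$ under $\langle G,F\varphi^{-e}\rangle$ is finite, because $p^{-1}\varphi^2$ preserves $M(E^2)$. The sums over these orbits define a surface $B$ over $\bar\FF_q$ with an action of $G$. The endomorphism $F$ of $B$ has the same kernel as the Frobenius map $B\to B^{(q)}$, and so gives an isomorphism $B^{(q)}\cong B$. It is an effective descent datum, since a power of $F$ is the Frobenius endomorphism of a model of $B$ over a finite field.
\end{proof}

\section{Rigid and symplectic actions}\label{geom}
In this section $k=\kk$. For actions that fix the origin the results below go back to~\cite{Ka87,Ry24,GH}; in particular, Step 2 is due to Katsura for $p=2$ and to Gonzalez-Hernandez in general. We give proofs because we do not assume that $G$ has a fixed point.

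\begin{prop}\label{nec}
Let $G$ act on $A$ faithfully and without non-trivial translations, and let $A/G$ be birational to a $K3$ surface. Then $G$ is classical or exotic, and the linear parts of its elements give a rigid and symplectic action. Moreover:
\begin{enumerate}
\item if $p$ divides $|G|$, then $p\le3$, $G$ is classical, $\HH_G\not\cong\HH_p$, and either $A$ is ordinary, or $G=C_2$ and $A$ has $p$-rank one;
\item if $G$ is exotic of level $n$, then $p>0$ is inert in $K_n$, and $A$ is supersingular.
\end{enumerate}
\end{prop}
\begin{proof}
Denote the linear part of $g$ by $g'$. The map $g\mapsto g'$ is injective.

\emph{Step 1.} The minimal resolution $X$ of $A/G$ has a non-zero $2$-form. Its pullback to $A$ is non-zero, and hence vanishes nowhere. So the action is symplectic, and $A\to A/G$ is \'etale over the smooth locus. The divisor of the form on $X$ is effective, exceptional, and non-negative on exceptional curves, so it is zero. Thus the singularities are rational double points, and $X$ is a $K3$ surface.

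Each $g\ne1$ has finitely many fixed points. Therefore $g$ has a fixed point if and only if $1-g'$ is an isogeny. In particular, $g$ and a non-trivial power of $g$ either both have fixed points or both have none. Since $X$ is simply connected, the elements with fixed points generate $G$.

\emph{Step 2. If an element $g$ of order $p$ has a fixed point, then $A$ is not supersingular.} Suppose that it is. The minimal resolution $X'$ of $A/\langle g\rangle$ dominates $X$ separably, so it has a non-zero $2$-form. For $p=2$ this is impossible, since $A/\{\pm1\}$ is rational~\cite{Ka78}. Otherwise $p$ is $3$ or $5$. As in Step 1, $K_{X'}=0$. Also $b_1(X')=0$, because $1-g'$ is an isogeny. So $X'$ is a $K3$ surface. The kernel of $1-g'$ is killed by $p$, so $g$ has a single fixed point. Since $\dim H^2(A,\QQ_\ell)^g\le4$, the resulting double point has at least $18$ exceptional curves, and is of type $A$ or $D$. In odd characteristic these have local fundamental groups of order prime to $p$~\cite{Ar}, a contradiction.

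\emph{Step 3. Every element has a fixed point.} If $g\neq1$ has order prime to $p$, then $g'$ is a non-trivial semisimple element of $\SL(\Lie A)$, and $1-g'$ is an isogeny. So if the claim fails, some $t$ of order $p$ has no fixed points. Then $t'$ fixes an elliptic curve $B$ pointwise and acts non-trivially on $A/B$; hence $p\le3$. Note that
\[t\text{ normalizes no subgroup of prime order }\ell\neq p.\eqno{(*)}\]
Indeed, the number of fixed points of such a subgroup is a power of $\ell$, and $t$ would fix one of them.

Let $p=3$. An involution would have linear part $-1$ and be central, so $|G|$ is odd by $(*)$. The character of $V_\ell$ is rational, so $|G|$ divides $45$ by the Minkowski--Schur bound. Hence $G$ is abelian, and it is a $3$-group by $(*)$. Some element of order $3$ has a fixed point, and its linear part acts non-trivially on $B$. Now $B$ and $A/B$ both have automorphisms of order $3$, so they are supersingular. This contradicts Step 2.

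Let $p=2$, and suppose that $-1$ is not a linear part. Then every involution has trace $0$ on $V_\ell$ and no fixed points. There is no subgroup $C_2^2$, since its invariants in $V_\ell$ would have odd dimension. So the product of two distinct involutions has odd order, and $(*)$ shows that $t$ is the only involution. It is central, $G$ is a $2$-group by $(*)$, and no $g\neq1$ has a fixed point. This contradicts Step 1.

Let $p=2$, and suppose that $-1$ is a linear part. By Step 2, $B$ or $A/B$ is ordinary. If they are not isogenous, then the linear parts preserve an ordinary elliptic curve in $A$ and act on it as $\pm1$. Then every element with a fixed point has linear part $\pm1$, and such elements cannot generate $G$. If they are isogenous, then the linear parts lie in $\GL_2(K)$, where $K$ is $\QQ$ or an imaginary quadratic field in which $2$ splits. Their determinants are $\pm1$. An element of determinant $-1$ has trace $\zeta-\zeta^{-1}\in K$ for a root of unity $\zeta$. This trace is zero, as $K$ contains none of $\sqrt{-1},\sqrt{-2},\sqrt{-3}$; so the element has eigenvalue $1$. Thus $G$ is generated by elements of determinant $1$, whereas $\det t'=-1$.

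\emph{Step 4.} If $p\nmid|G|$, then $G\subset\SL_2(k)$ is cyclic, binary dihedral, or binary polyhedral. The eigenvalues on $V_\ell$ have degree at most $4$ over $\QQ$, so $G$ is classical or exotic.

Let $p$ divide $|G|$. By Step 2, $\Xi\neq0$, and $G$ acts freely on $\Xi\setminus0$. If $\Xi$ has rank one, then $p=2$ and $G=C_2$. If it has rank two, then $p\le3$, and $G\subset\SL(\Xi)$. For $p=3$ this inclusion holds because the action is symplectic. For $p=2$ it holds because an element of finite order in $\GL_2(\QQ_2)$ without eigenvalue $1$ is $-1$ or has characteristic polynomial $t^2+1$ or $t^2\pm t+1$. So again $G$ is in the list. The algebra $\HH_p$ has no two-dimensional representation over $\QQ_p$, and no $K_n$ embeds in $\QQ_2$ or $\QQ_3$. This proves $(1)$.

\emph{Step 5.} Let $g$ have order $n\in\{5,8,12\}$, so that $p\nmid n$. The endomorphism $\theta=g'+g'^{-1}$ generates $K_n$, is a scalar on $\Lie A$, and is self-adjoint for an invariant polarization. If $p=0$, then $\theta$ is a scalar on $H^1_{dR}(A)$, which is absurd. If $p>0$, then $M=M_0\oplus M_1$ is a sum of two orthogonal eigenspaces of rank two, and we may assume that $\varphi M=pM_0\oplus M_1$. If $p$ were split, we would have $\varphi M_1=M_1$. This is impossible, since $\varphi$ multiplies the polarization form by $p$. So $p$ is inert, and
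\begin{equation}\label{M01}
\varphi M_0=M_1,\qquad \varphi M_1=pM_0.
\end{equation}
Hence $A$ is supersingular.
\end{proof}

\begin{prop}\label{suf}
Let $G\neq1$ act on $A$ rigidly and symplectically. Assume that $p\nmid|G|$, or that $A$ is ordinary and defined over a finite field. Then the minimal resolution $X$ of $A/G$ is a $K3$ surface.
\end{prop}
\begin{proof}
The action is free outside a finite set, so $A/G$ has trivial canonical class, and $-K_X\ge0$. If $p\nmid|G|$, then the singularities are rational double points, $K_X=0$, and $H^1(\OO_X)=H^1(\OO_A)^G=0$.

If $p$ divides $|G|$, then $G$ acts trivially on $\wedge^2\Xi$ as in Step 4. So Frobenius has an eigenvalue of slope $2$ on $H^2(A)^G$, in crystalline and hence in $\ell$-adic cohomology. Thus $H^2(A)^G$ is not spanned by divisor classes, and neither is $H^2(X)$. It follows that $X$ is neither birationally ruled nor an Enriques surface. Hence $K_X=0$, and since $b_1(X)=0$, $X$ is a $K3$ surface.
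\end{proof}

\section{The Katsura theorem over an arbitrary field}\label{arith}
We prove Theorem~\ref{main} after three lemmas. For $p>0$ let $\delta:\Gamma\to\ZZ/2\ZZ=\{0,1\}$ be the action on $\FF_{p^2}$. Suppose that $G\subset\SL_{2,k}$ is exotic of level $n$ and of order prime to $p$, and that $p$ is inert in $K_n$. Then an element of order $n$ has trace in $\FF_{p^2}\setminus\FF_p$. Therefore,
\begin{equation}\label{delta}
\Gamma\text{ acts on }K_n\subset\HH_{\bar G}\text{ through }\delta.
\end{equation}

\begin{lemma}\label{outer}
Let $(G,\ell)$ be $(Q_{16},2)$ or $(Q_{20},5)$, where $\ell\ne p$, and let $G$ act rigidly on $\bar A$. An automorphism of $T=T_\ell$ that normalizes $G$ acts trivially on $G^\ab$.
\end{lemma}
\begin{proof}
For $Q_{20}$ the quotient $T/(1-a^2)T$ has order $5$. The action on it is an isomorphism $G^\ab\to\FF_5^*$, and the automorphism preserves this character. For $Q_{16}$ we have $T/\sqrt2T\cong\FF_2^2$, and $G$ acts on it through a group of order at most two. The element $a$ acts non-trivially, because $T/(1-a)T$ has order two. So the kernel is one of the two subgroups $Q_8$, and the automorphism preserves it. An automorphism that is non-trivial on $G^\ab$ interchanges these subgroups.
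\end{proof}

\begin{lemma}\label{model}
Let $G$ be a non-cyclic exotic group of level $n$, and let $p$ be inert in $K_n$. Let $\alpha\in\Aut(G)$ be non-trivial on $K_n$; if $G$ is $Q_{16}$ or $Q_{20}$, assume that it is trivial on $G^\ab$. Then there is an abelian surface $A$ over $\FF_p$ with a rigid and symplectic action of $G$ on $\bar A$ such that Frobenius acts on $G$ as $\alpha$.
\end{lemma}
\begin{proof}
Embed $\HH_G\cong\HH_p\otimes K_n$ in $\MM$, and choose a surface isogenous to $\bar E^2$ on which $G$ acts. For any such surface the tangent space is a simple module over $\OO_G\otimes\bar\FF_p\cong M(2,\bar\FF_p)^2$. So the action is symplectic, and \eqref{M01} holds. By the Skolem--Noether theorem, $\alpha$ is conjugation by some $F\in\MM^*$. We may multiply $F$ by any element of $K_n^*$.

The lattice $FT_\ell$ is $G$-stable. We claim that it is a multiple of $T_\ell$ by an element of $(K_n\otimes\QQ_\ell)^*$. This is clear if $\OO_G\otimes\ZZ_\ell$ is a matrix algebra. Otherwise we are in the situation of Lemma~\ref{outer}, and $T_\ell$ has rank one over the discrete valuation ring $\ZZ_\ell[a]$ with uniformizer $\lambda=1+a$. Thus $FT_\ell=\lambda^eT_\ell$, and $\lambda^{-e}F$ acts trivially on $G^\ab$. Since $\lambda j\lambda^{-1}=aj$, the number $e$ is even. The claim follows, because $\lambda^2/a\in K_n$.

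Similarly, $F$ interchanges the two eigenspaces of $K_n$ in $M[\frac1p]$, and $FM_0=p^eM_1$ for some $e$. By \eqref{M01}, $FM=p^e\varphi M$. Since $K_n$ has class number one, we can rescale $F$ so that $FT_\ell=T_\ell$ for all $\ell\ne p$, and $FM=\varphi M$. Then $\deg F=p^2$. If $\alpha^m=1$, then $F^m$ centralizes $\HH_G$, so it lies in $K_n$. It commutes with $F$, so it is rational. Hence $F^{2m}=p^m$, and Lemma~\ref{descent} applies.
\end{proof}

\begin{lemma}\label{twist}
Let a non-commutative $G_0$ act on $A_0$ over $k$, fixing the origin, with quotient birational to a $K3$ surface. Let $W\subset\Aut(A_{0,k^s})$ be a finite $\Gamma$-stable group fixing the origin and containing $\bar G_0$ as a normal subgroup. Let $G$ be the twist of $G_0$ by a cocycle $c$ with values in $W/\{\pm1\}$. If $p=2$, or if $G$ embeds in $\SL_{2,k}$, then $G$ acts on a twist of $A_0$ with the same geometric quotient.
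\end{lemma}
\begin{proof}
It suffices to lift $c$ to a cocycle with values in $W$. The obstruction lies in $H^2(\Gamma,\{\pm1\})$, which vanishes if $p=2$. If $p\ne2$, this group embeds in $\Br(k)$, and the obstruction is the class of the twist of $\End(\Lie A_0)$ by $c$. This twist is the quotient of the algebra $k^s[\bar G]^\Gamma$ corresponding to the irreducible representation $\Lie A_0\otimes k^s$. So it splits if this representation descends to a representation of $G$ over $k$.

Up to conjugacy, a classical $\bar G$ has one embedding in $\SL_2(\kk)$. An exotic one has two, and they are interchanged by the Frobenius morphism of $\SL_2$, because $p$ is inert in $K_n$. Hence the representation descends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: necessity]
The linear parts give an action of $G$ over $k$ that fixes the origin. Proposition~\ref{nec} gives the conditions on $\bar G$ and $p$. The kernel of $G\to\SL(\Lie A)$ is a normal $p$-subgroup, so it is trivial in cases $(2)$ and $(4)$. Condition (a) follows from Lemma~\ref{outer} applied to the Galois action on $T_\ell$.

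If $A$ is geometrically isogenous to a surface $B$ over $k$, then an isogeny $\psi:A\to B$ exists over $k^s$. Put $c_\sigma=\psi\circ\sigma(\psi)^{-1}$. The Galois action on $\End^\circ(\bar A)$ corresponds to the action $x\mapsto c_\sigma\sigma(x)c_\sigma^{-1}$ on $\End^\circ(\bar B)$. If all endomorphisms of $B$ are defined over $k$, then $c$ is a homomorphism with finite image.

\emph{Condition} (b). We may assume that $\FF_{p^2}\subset k$. Take $B=E^2$, and suppose that $\sigma$ is non-trivial on $\bar G^\ab$. By \eqref{delta}, some $x\in\bar Gc_\sigma$ commutes with $a$ and conjugates $j$ to $aj$. The field $\QQ(a)$ is its own centralizer in $\MM$, so $x$ is a root of unity in it, and $x^2=x/\bar x=a$. But $\QQ(\zeta_{12})$ has no element of order $24$.

\emph{Condition} (c). Take $B=E^2$. Then $\sigma\mapsto c_\sigma\pi^{\delta(\sigma)}$ is a homomorphism to $\MM^*/(-p)^\ZZ$ with finite image. Let $W$ be the finite group generated by this image, $\bar G$, and $-1$. It normalizes $L=\HH_{\bar G}=\QQ(\zeta_5)$. Since $p$ is unramified in $L$, the kernel of $W\to\Gal(L/\QQ)=\FF_5^*$ is $C_{10}$.

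Suppose that $w\in\MM^*$ represents an element of $W$ over $-1\in\FF_5^*$. The centralizer of $K_5$ in $\MM$ is $\HH(K_5)=L\oplus Lj$, where $j^2=-1$. Thus $w=xj$ with $x\in L$, and $w^2=-x\bar x$. As $W$ is finite, $x\bar x$ is a power of $p$. The exponent is even, because $p$ is inert in $L$. So $w^2=-1$ in $W$, and $W/C_5$ is cyclic. It follows that the character $\chi:\Gamma\to\FF_5^*$ defining $G$ lifts along a surjection $\ZZ/8\ZZ\to\FF_5^*$. The cyclotomic character also lifts, since it factors through $\Gal(\bar\FF_p/\FF_p)$. Hence their ratio $\eps_G$ lifts, and its lift takes values in $2\ZZ/8\ZZ$.

\emph{Case} $(3)$. We may assume that $\bar\FF_2\subset k$. The surface $\bar A$ is ordinary, and $\bar G$ acts on its Serre--Tate canonical lift. The action factors through $\HH_3$, so it is symplectic. The invariant part of $H^2$ of the lift has dimension $3$, and contains the transcendental part and an ample class. So the lift has Picard number $4$, and is geometrically isogenous to the square of a CM elliptic curve~\cite{SM}. Therefore we can take $B=E_0^2$, where $E_0$ is an ordinary curve over $\bar\FF_2$. The prime $2$ splits in $K=\End^\circ(E_0)$.

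The element $\rho=a-a^{-1}\in\HH_3\subset M(2,K)$ has determinant $3$, and induces the outer automorphism of $\bar G$. If $\sigma$ is non-trivial on $\bar G^\ab$, then $c_\sigma\in\bar G\rho y$ with $y\in K^*$. Hence $3y^2=\det c_\sigma$ is a root of unity in $K$, that is, $\pm1$. This forces $K=\QQ(\sqrt{-3})$, where $2$ is inert, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: sufficiency]
We construct rigid and symplectic actions that satisfy Proposition~\ref{suf} over $\kk$. Each is a Galois twist of an action defined over a perfect field, so the minimal resolution descends to a $K3$ surface over $k$.

$(1)$ Let $E_0$ be an elliptic curve over the prime field, ordinary if $p>0$. For $C_2$ take $E_0^2$. For $C_m$ with $m=3,4,6$ take $E_0\otimes_\ZZ\ZZ[\zeta_m]$, where $\Gamma$ acts on $\ZZ[\zeta_m]$ as it does on $\bar G=\langle\zeta_m\rangle$.

$(2)$ We use the Jacobians of the curves $y^2=x^5-x$ over $\ZZ[\frac12]$ and $y^2=x^6+1$ over $\ZZ[\frac16]$. Twists of genus two curves with a prescribed Galois action on the automorphism group were studied in~\cite{Ca,CQ}. In characteristic zero the automorphism groups $W$ of our curves are $\GL_2(\FF_3)$ and a group of order $24$. They act faithfully on differentials, the only scalars are $\pm1$, and the subgroups of determinant one are $\SL_2(\FF_3)\supset Q_8$ and $Q_{12}$. Let $\bar G_0$ be one of these three groups. Its action is symplectic, and hence rigid. By the Schur lemma, $W/\{\pm1\}\to\Aut(\bar G_0)$ is injective. It is bijective, since both groups have order $24$, or $12$ for $Q_{12}$.

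All this is preserved by good reduction. For $p=3$ the first curve is ordinary, since its Hasse--Witt matrix is $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Every form of $G_0$ is a twist by a cocycle in $W/\{\pm1\}$, so Lemma~\ref{twist} applies.

$(3)$ The field $K=\QQ(\sqrt{-7})$ splits $\HH_3$, so $Q_{12}$ acts on $K^2$. Lemma~\ref{descent} with $F=(1+\sqrt{-7})/2$ gives an ordinary surface over $\FF_2$ with a rigid action of the constant group $Q_{12}$.

Next, let $q$ be any power of $2$, and let $K=\QQ(\kappa)$, where $\kappa^2-3\kappa+3q=0$. This imaginary field is ramified at $3$, so it also splits $\HH_3$. The operator $F=\kappa\rho^{-1}$ on $K^2$ induces the outer automorphism of $Q_{12}$. We have $F^2=q-\kappa$, and the characteristic polynomial of $F$ is $t^4-(2q-3)t^2+q^2$. Lemma~\ref{descent} gives an ordinary surface over $\FF_q$ with an action of a form $G_0$ of $Q_{12}$ such that $G_0^\ab$ has splitting field $\FF_{q^2}$.

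Both actions are symplectic, as in Step 4. By assumption, $G$ has the same outer Galois action as one of these groups, for a suitable $\FF_q\subset k$. So it is an inner twist of that group, and we apply Lemma~\ref{twist} with $W=\bar G_0$.

$(4)$ Let $\bar G$ be non-cyclic. By \eqref{delta}, (a), (b), and Section~\ref{orders}, the outer action of $\Gamma$ is $\sigma\mapsto\alpha^{\delta(\sigma)}$ for some $\alpha$ as in Lemma~\ref{model}. So $G$ is an inner twist of the group scheme given by that lemma, and Lemma~\ref{twist} applies.

Let $\bar G=C_N$. Embed it in the subgroup $\langle a\rangle$ of the binary dihedral group of the same level. Apply Lemma~\ref{model} to $\alpha(a)=a^e$, $\alpha(j)=j$, where $e$ is odd and $e\equiv p\pmod N$. We get a surface over $\FF_p$ with an action of $\mu_N$, normalized by the constant group $\langle j\rangle\cong\ZZ/4\ZZ$. If $N$ is $5$ or $10$, twist by a lift $\Gamma\to\langle j\rangle$ of $\eps_G$. If $N$ is $8$ or $12$, then $a^{N/4}j$ generates a subgroup scheme isomorphic to $\mu_4$. By Kummer theory $\eps_G$ lifts to $H^1(k,\mu_4)$, and we twist by this lift. Both $j$ and $a^{N/4}j$ invert $a$, so in each case $\mu_N$ becomes $G$.
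\end{proof}

\section{Zeta functions}\label{zeta}
From now on $k=\FF_q$, the group $G$ is constant and fixes the origin, $F$ is the Frobenius endomorphism of $A$, and $X$ is the generalized Kummer surface. Let $\EE$ be the set of exceptional curves over $\kk$, and put $f_G(t)=\det(1-tF\mid H^2(\bar A,\QQ_\ell)^G)$. Then
\[Z_X(t)^{-1}=(1-t)(1-q^2t)f_G(t)\prod_O\bigl(1-(qt)^{|O|}\bigr),\]
where $O$ runs through the Frobenius orbits in $\EE$. We write $[m]$ for an orbit of length $m$, and an integer $\nu$ for $\nu$ fixed points. Sums are disjoint unions, and products are Cartesian. For $n=3,4$ put $e_n=2$ if $q\equiv1\pmod n$, and $e_n=[2]$ otherwise.

\subsection{Statements}
Let $G\ne C_2$ be classical, and let $L$ be the center of $\HH_G$. Consider the polynomials $h=t^2-ct+d\in L[t]$ of the following two types, where $b\in\ZZ$:
\[
\text{I:}\quad t^2-bt+q;\qquad\quad
\text{II:}\quad\begin{cases}
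t^2-b\sqrt{-3}\,t-q,& G=C_3,C_6,\\
t^2-b(1+i)t+iq,& G=C_4,\\
t^2-q\quad(b=0),& G\text{ is not cyclic}.
\end{cases}
\]
Put $s=|c|^2$.

\begin{deff}\label{adm}
The polynomial $h$ is \emph{admissible} if $s\le4q$, and
\begin{enumerate}
\item either $p\nmid s$, or $q\mid s$ and $p\nmid|G|$;
\item if $\HH_G=\HH_r$, then $h$ is a square or is irreducible over $\QQ_r$;
\item if $q\mid s$, then $h$ is a square or is irreducible under every embedding $L\to\QQ_p$.
\end{enumerate}
\end{deff}

We attach some finite sets with a Frobenius action to $h$. When several alternatives are allowed, any of them may be chosen.
\begin{itemize}
\item $S$ is $\FF_3^2$ with a matrix whose characteristic polynomial is $h$ modulo the prime over $3$, and $P$ is the set of its four lines. The matrix must be scalar if $h$ is a square. For $G=\SL_2(\FF_3)$ it may be scalar only if $9\mid c^2-4d$.
\item If $b$ is odd, then $I=J=[3]$ and $R=2+[3]$. If $b$ is even, then $I=3$, and we allow $(J,R)=(1+[2],\,1+2[2])$ if $h$ is not a square, and $(J,R)=(3,5)$ if $4\mid h(1)$.
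\item $Y=[4]$ for type I with $q\equiv2\pmod3$; $Y=2[2]$ for type I with $q\equiv1$, $b\equiv0\pmod 3$; and $Y=4$ otherwise.
\item $\nu=1$ for type II. For type I, $\nu=0,2,2,4$ if $(q,b)\equiv(1,2),(1,0),(3,2),(3,0)\pmod4$ respectively.
\item The allowed pairs $(U,U')$ are the following.
\end{itemize}
\begin{center}
\begin{longtable}{|l|c|c|}
\hline
Conditions & $U$ & $U'$\\
\hline
I, $b$ odd & $1+[3]$ & $2[3]$\\
I, $b$ even, $h$ not a square & $2+[2]$ or $4$ & $2+2[2]$\\
I, $b$ even, $(q,b)\not\equiv(3,2)\pmod4$ & $4$ & $6$\\
II, $b$ even & $2+[2]$ & $3[2]$\\
II, $b$ odd & $2+[2]$ & $2+[4]$\\
II, $b$ odd & $4$ & $2e_4+[2]$\\
\hline
\end{longtable}
\end{center}

\begin{thm}\label{zeta1}
Let $G\ne C_2$ be classical. The pairs $(f_G,\EE)$ that occur over $\FF_q$ are exactly the following, where $h$ runs through the admissible polynomials:
\[f_G=\begin{cases}(1-qt)^2\bigl(1-(s-2q)t+q^2t^2\bigr),& G\text{ is cyclic},\\
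(1-dt)\bigl(1-(s-2d)t+q^2t^2\bigr),& \text{otherwise},\end{cases}\]
and $\EE$ is given by the table.
\begin{center}\small
\begin{longtable}{|c|l|l|}
\hline
$G$ & $p\nmid|G|$ & $p\mid|G|$\\
\hline
$C_3$ & $Se_3$ & $18$ if $b\equiv1$, and $2+8[2]$ if $b\equiv2\pmod 3$\\
$C_4$ & $U(1+e_4)+U'$ & $18$\\
$C_6$ & $1+(2+P)e_3+R$ & $6+(2+P)e_3$ if $p=2$, and $13+R$ if $p=3$\\
$Q_8$, $b$ odd & $4+5[3]$ & none\\
$Q_8$, $b$ even & $19$ or $(19-2\nu)+\nu[2]$ & none\\
$Q_{12}$ & $4+e_4+J(1+e_4)+Y$ & $15+Y$\quad$(p=2)$\\
$\SL_2(\FF_3)$ & $4+I+(2+P)e_3$ & $16+I$\quad$(p=3)$\\
\hline
\end{longtable}
\end{center}
\end{thm}

\begin{thm}\label{zeta2}
Let $G$ be an exotic Kummer group over $\FF_q$. Then $f_G=(1-qt)^2$ and $\EE=20$, with the following exceptions. If $\sqrt q\equiv\pm2\pmod5$, then $\EE=2[2]+4[4]$ for $C_5$, and $\EE=4+8[2]$ for $C_{10}$. If $\sqrt q\equiv\pm1\pmod5$, then for $C_5$ both $20$ and $4+8[2]$ occur.
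\end{thm}

For $G=C_2$ the polynomial $f_G$ is determined by the Weil polynomial $f_A=t^4+a_1t^3+a_2t^2+qa_1t+q^2$. If $p$ is odd, then $\EE=A[2](\kk)$; this case is treated in~\cite{Ry14}. For $p=2$ we have the following result; compare the description of the resolution in~\cite{LS}.

\begin{thm}\label{zeta3}
Let $p=2$ and $G=C_2$. If $A$ has $2$-rank one, then $\EE=16$. If $A$ is ordinary, then $\EE=A[2](\kk)\times A^\vee[2](\kk)$. For odd $a_1$ both factors are $1+[3]$. For even $a_1$, as $A$ runs through its isogeny class, the two factors independently take the following values: $2+[2]$, allowed if the two $2$-adic unit roots of $f_A$ are distinct, and $4$, allowed if $4\mid f_A(1)$.
\end{thm}

\subsection{Isogeny classes}
Let $G\neq C_2$ be classical. Denote by $h=t^2-ct+d$ the characteristic polynomial of $F$ on $V_\ell$ over $L\otimes\QQ_\ell$ if $G$ is cyclic, and the monic square root of $f_A$ otherwise. Its coefficients are integers of $L$. Replacing $F$ by $gF$ for a central $g\in G$ twists $A$ and does not change $X$.

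\begin{prop}\label{isog}
After such a twist $h$ is admissible. Every admissible polynomial occurs, and $f_G$ is as in Theorem~\ref{zeta1}.
\end{prop}
\begin{proof}
We have $d\bar d=q^2$ and $\bar c=qc/d$. If $L$ is quadratic and $p$ splits in it, then the two corresponding factors of $A[p^\infty]$ have dimension one, because the action is symplectic. So in all cases $d$ and $q$ have the same valuations, and $d/q$ is a root of unity in $L$. A twist multiplies $d$ by $g^2$. Thus we may assume that $d$ is $\pm q$, or, for $C_4$, that it is $q$ or $iq$. The relation $\bar c=qc/d$ now gives types I and II.

Each slope of $A$ has even multiplicity. So either $A$ is ordinary and $p\nmid s$, or $A$ is supersingular and $q\mid s$. Condition $(1)$ of Definition~\ref{adm} follows from Proposition~\ref{nec}. If $\HH_G=\HH_r$, then $r\ne p$, and the centralizer of $G$ in $\End(V_r)$ is a division algebra. This gives $(2)$. In the supersingular case $F$ lies in the centralizer $C$ of $\HH_G$ in $\MM$, and $h$ is its reduced characteristic polynomial. The quaternion algebra $C$ over $L$ is ramified exactly at the places named in $(2)$ and $(3)$. This gives $(3)$.

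Conversely, let $h$ be admissible. If $p\nmid s$, put $K=L[t]/(h)$. The group $G$ acts on $K$ if it is cyclic, and on $K^2$ otherwise, since $K$ splits $\HH_G$ by $(2)$. Apply Lemma~\ref{descent} with $F=t$. If $q\mid s$, then by $(2)$ and $(3)$ there is a semisimple $F\in C$ with polynomial $h$. Its eigenvalues are $\sqrt q$ times roots of unity, and the lemma applies again.

It remains to make the action symplectic and use Proposition~\ref{suf}. If $G$ is not cyclic, then $\Lie\bar A$ is the simple module over $\OO_G\otimes\kk\cong M(2,\kk)$, which has determinant one. If $G$ is cyclic and $p\nmid s$, then each conjugate of $h$ has one unit root. So $\Xi\otimes\QQ$ is free of rank one over $L\otimes\QQ_p$, and the determinant is again one. If $G$ is cyclic, $q\mid s$, and the action is not symplectic, then $G$ acts on $\Lie A$ by scalars. Since $A$ is supersingular, the eigenspaces of $G$ in $M$ satisfy \eqref{M01}, and the kernel of the $p$-Frobenius is $\alpha_p^2$. Dividing by a subgroup $\alpha_p$ replaces $M_0$ by a sublattice of colength one. The new tangent space has two different eigenvalues, so the action is symplectic.

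Let $\alpha,\beta$ be the roots of $h$. The eigenvalues of $F$ on $(\wedge^2V_\ell)^G$ are $\alpha\bar\alpha,\beta\bar\beta,\alpha\bar\beta,\beta\bar\alpha$ for cyclic $G$, and $\alpha\beta,\alpha^2,\beta^2$ otherwise. This gives $f_G$.
\end{proof}

\subsection{Exceptional curves}
If the stabilizer $G_x$ of $x\in A(\kk)$ has order prime to $p$, then the curves over the image of $x$ correspond canonically to the non-trivial irreducible $\kk$-representations $\psi$ of $G_x$~\cite{AV}. So these curves are the $G$-orbits of pairs $(x,\psi)$, and Frobenius acts by
\begin{equation}\label{mckay}
(x,\psi)\mapsto(Fx,\psi^{(q)}).
\end{equation}
By rigidity, a point $x\neq0$ with $G_x\ne1$ has prime order $\ell$, and $G_x$ is an $\ell$-group. Within an isogeny class, the modules $T_\ell$ can be chosen independently among the lattices stable under $G$ and $F$.

We use the following description of lattices. Let $\mathfrak o$ be a discrete valuation ring with uniformizer $\lambda$, and let $F$ be a non-scalar operator on a plane over its fraction field. On a stable lattice we can write $F=\gamma+\lambda^mN$, where $\gamma\in\mathfrak o$ and $N$ is integral and not scalar modulo $\lambda$. We call $m$ \emph{the depth}. The lattice is then a cyclic $\mathfrak o[N]$-module. Conversely, if $N=(F-\gamma)/\lambda^m$ has integral trace and determinant, then a cyclic $\mathfrak o[N]$-lattice has depth $m$. If $h$ is a square, then $F$ is scalar, and the depth is infinite.

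\begin{proof}[Proof of Theorem~\ref{zeta1}]
We first treat the points whose stabilizers have order prime to $p$.

\emph{The origin.} By \eqref{mckay} and the character tables, it contributes $1+2e_3$ for $C_6$, $3+e_4$ for $Q_{12}$, and $2+2e_3$ for $\SL_2(\FF_3)$. For the other groups it is counted below.

\emph{Points killed by $3$.} For $C_3$ and $C_6$ the fixed points of $C_3$ form $S=T_3/\sqrt{-3}\,T_3$. We get $Se_3$ for $C_3$, and the non-zero points give $Pe_3$ for $C_6$. If the reduction of $h$ has a double root $\gamma=\pm1$, then $h$ is of type I, and $(F-\gamma)/\sqrt{-3}$ is integral. So the possible matrices are as stated.

For $\SL_2(\FF_3)$ we have $T_3=\ZZ_3^2\otimes T'$, where $G$ acts on the first factor and $F$ on the second. The points with stabilizer $C_3$ are the tensors of rank one modulo $3$, and they give $Pe_3$. The lattice $T'$ can have positive depth if and only if $9\mid c^2-4d$.

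For $Q_{12}$ the module $T_3$ is free of rank one over the maximal order of $\HH_3\otimes\QQ_3$. The fixed points of $C_3$ form a line over $\FF_9$. On it $j$ acts as $\sqrt{-1}$, and $F$ as a root $y$ of $h$, with $y^4=d$. So the curves form the cyclic group $(\FF_9^*\times\FF_3^*)/\langle(\sqrt{-1},-1)\rangle$ of order four, and Frobenius is translation by $(y,q)$. This is the set $Y$; note that $q\equiv2\pmod3$ for type II.

\emph{Points killed by $2$, for $C_6$ and $Q_{12}$.} For $C_6$ the non-zero points give the five $\FF_4$-lines in $A[2](\kk)$. For $Q_{12}$ we have $T_2=\ZZ_2^2\otimes T'$. Modulo $2$, the tensors of rank two form one orbit with stabilizer $C_2$. Those of rank one have stabilizer $C_4$, and their orbits are the three lines in $T'/2T'$. In both cases $F$ has order $3$ modulo $2$ if $b$ is odd. If $b$ is even, then $F$ is unipotent modulo $2$, and positive depth is possible if and only if $4\mid h(1)$. We get $R$ and $1+J(1+e_4)$.

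\emph{The group $C_4$.} Put $\lambda=1+i$. Let $U\cong T_2/\lambda T_2$ be the set of fixed points, and let $U'$ be the set of the six other orbits in $T_2/2T_2$. Then $\EE=U(1+e_4)+U'$. For type I with odd $b$ we have $F^2+F+1\equiv0\pmod2$, which gives the first row. In the other cases $F$ is unipotent modulo $\lambda$.

In depth $0$ we have $U=2+[2]$. For $\gamma=1,i$ the kernel of $F-\gamma$ on $T_2/2T_2$ has order $4$ if $2\mid h(\gamma)$, and order $2$ otherwise. Two of its points lie in $U$. So $U'$ has no fixed points for type II with even $b$, and has two otherwise. If $b$ is even, then $F^2\equiv1$ or $i\pmod2$, so $F^2$ is trivial on $U'$. If $b$ is odd, then $F^2\equiv1+\lambda(1+F)$, which by the next paragraph acts on $U'$ as $2+2[2]$.

In depth $1$ we have $F=1+\lambda N$ and $U=4$. Two elements of $U'$ lie over each line of $T_2/\lambda T_2$. They are fixed if the line is $N$-stable, and interchanged otherwise. For type I this depth is possible whenever $h$ is not a square. The trace of $N$ is divisible by $\lambda$, so there is one stable line. For type II it is possible exactly when $b$ is odd. Then $N$ has characteristic polynomial $t^2+t+(q-1)/2$ modulo $\lambda$, and $U'=2e_4+[2]$.

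In depth at least $2$ the action on $U$ and $U'$ is trivial. This is possible if and only if $h$ is of type I and $4$ divides $h(1)$ or $h(i)$, that is, $(q,b)\not\equiv(3,2)\pmod4$.

\emph{Points killed by $2$, for $Q_8$ and $\SL_2(\FF_3)$.} Let $\OO$ be the maximal order of $\HH_2\otimes\QQ_2$, with maximal ideal $\mathfrak P$. The span of $Q_8$ is $\Lambda=\ZZ_2+\mathfrak P$; it consists of the elements of even trace. Since $\mathfrak P\OO T_2\subset T_2\subset\OO T_2$, the module $T_2$ is isomorphic to $\OO$ or, for $Q_8$ only, to $\Lambda$. These are the two cases found in~\cite{Fu}. Frobenius is right multiplication by an element $w$ of trace $b$ and norm $d$. So $\OO$ always occurs, and $\Lambda$ occurs exactly when $b$ is even.

Let $T_2=\OO$. Then $Q_8$ fixes $\mathfrak P/2\OO\cong\FF_4$, and its other orbits form $\FF_4^*$. On both sets $F$ acts through the residue of $w$, which is $1$ exactly when $b$ is even. All characters of $Q_8$ are rational, so we get $19$ or $4+5[3]$. For $\SL_2(\FF_3)$ the non-zero points give $D_4+A_1$. If $b$ is odd, $F$ moves a point with stabilizer $Q_8$ as an element of order $3$ does, and so permutes the three quadratic characters cyclically. We get $2+I$.

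Let $T_2=\Lambda$. Then $T_2/2T_2=\FF_2[V]$, where $V=Q_8/\{\pm1\}$. Let $\Sigma$ be the sum of the elements of $V$. The points $0$ and $\Sigma$ give $2D_4$, the sums of two elements give $3A_3$, and the orbits $V$ and $V+\Sigma$ give $2A_1$. For some $g\in V$ we have $w\equiv g$ if $d\equiv1\pmod4$, and $w\equiv g+\Sigma$ if $d\equiv3\pmod4$. Here $g=1$ if and only if $4\mid h(1)$. The curves $A_1$ are interchanged if and only if $d\equiv3\pmod 4$. At a point of type $A_3$ we have $Fx=gx$. So its chain is reversed if exactly one of the conditions $q\equiv3\pmod4$ and $g\notin G_x/\{\pm1\}$ holds. Counting the transpositions gives $\nu$.

\emph{Stabilizers of order divisible by $p$.} By~\cite[Theorem 1.3]{GH}, for $p=2$ these points give $2E_7+D_4$, $E_6+D_4$, and $E_8+E_7$ for $C_4$, $C_6$, and $Q_{12}$. For $p=3$ they give $3E_6$, $E_7+E_6$, and $E_8+E_6$ for $C_3$, $C_6$, and $\SL_2(\FF_3)$. They all lie in $A[p](\kk)$. Frobenius acts on $A[p](\kk)$ and on $\Xi/p\Xi$ through the unit root of $h$, which is congruent to $b$ modulo $p$. If $-1\in G$, we may assume after a twist that $b\equiv1\pmod p$, so that all these points are rational.

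The graphs $E_7$ and $E_8$ have no symmetries. A symmetry of $D_4$ or $E_6$ is determined by its action on the discriminant group. This is the local class group~\cite{Li}, which equals $H^1(G_x,\hat\OO_x^*)$, where $\hat\OO_x$ is the completed local ring of $\bar A$. The point $E_6$ for $p=2$ has stabilizer $C_6$. Its class group is $\Hom(C_6,\kk^*)$, so it contributes $2+2e_3$.

The other points $D_4$ and $E_6$ have stabilizer $\langle g\rangle\cong C_p$. Translation by $x$ embeds $\Xi$ in $\hat\OO_x^*$. The map
\begin{equation}\label{class}
\Xi/(1-g)\Xi=H^1(G_x,\Xi)\to H^1(G_x,\hat\OO_x^*)
\end{equation}
is injective, because the logarithmic derivative at $x$ maps $\hat\OO_x^*$ to $\Xi\otimes\kk$, and $\Xi/(1-g)\Xi$ embeds in the coinvariants of $\Xi\otimes\kk$. Both sides have order $4$ for $p=2$, and $3$ for $p=3$, so \eqref{class} is bijective. Hence at a rational point Frobenius acts on the class group as $b$. If $b\equiv1\pmod p$, all the curves are rational. If $G=C_3$ and $b\equiv2\pmod3$, then the graph at the origin is reversed, the other two are interchanged, and $F^2$ acts trivially. This gives the last column.
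\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeta2}]
By Corollary~\ref{const}, $q$ is a square. The element $F/\sqrt q$ has finite order and lies in the centralizer of $\HH_G$ in $\MM$, which is the center of $\HH_G$. So after a twist $F=\sqrt q$, except that for $C_5$ both signs $F=\pm\sqrt q$ occur. The space $(\wedge^2V_\ell)^G$ has dimension two.

Apply \eqref{mckay}. On points of order $2$ or $3$ Frobenius acts as $\pm1$, and the characters of their stabilizers are defined over $\FF_{p^2}$. The characters of $G$ itself are defined over $\FF_{p^2}$, unless $G$ is $C_5$ or $C_{10}$. This settles levels $8$ and $12$.

The pairs $(x,\psi)$ for a subgroup $C_5$ form $\FF_5\times\FF_5^*$, and Frobenius acts as $(\pm\sqrt q,q)$. This gives the answer for $C_5$. For $C_{10}$ with $q\equiv-1\pmod5$, the origin gives $1+4[2]$, the points of order $5$ give $4[2]$, and those of order $2$ give $3$; if $q\equiv1\pmod 5$, all curves are rational. In $Q_{20}$ and $\SL_2(\FF_5)$ the normalizer of $C_5$ contains an element that acts on the pairs as $(2,-1)$, so Frobenius fixes every orbit.
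\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeta3}]
By~\cite{Ka78}, the quotient is birational to a $K3$ surface if and only if $A$ is not supersingular. Its singularities are $4D_4$ if $A$ is ordinary, and $2D_8$ otherwise. In the first case \eqref{class} identifies the three outer curves over each point with the non-zero elements of $\Xi/2\Xi=A^\vee[2](\kk)$. The \'etale and multiplicative parts of $A[2^\infty]$ can be changed independently by isogenies, and the description of depth gives the possibilities.

In the second case both singular points are rational. Since $\kk^*$ is uniquely $2$-divisible, the class group of $\bar A/G$ is $\Pic(\bar A)^G$, and its torsion has order two. So the lattice $D_8^2$ has index two in its saturation in $\Pic(X_\kk)$. The non-trivial coset is Frobenius invariant. Its vectors have even square, and none has square $-2$, since by the Riemann--Roch theorem such a vector would be an integral combination of exceptional curves. Thus both components of the coset are spinor classes. The symmetry of $D_8$ interchanges the two spinor classes, so Frobenius acts trivially.
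\end{proof}

\section{Traces of Frobenius}\label{traces}
\begin{proof}[Proof of Theorem~\ref{main2}]
The surface $X$ is supersingular exactly when $A$ is, and then $p\nmid|G|$. By Theorem~\ref{zeta2}, the exotic groups give only the traces $2,6,22$, and only when $q$ is a square.

\emph{The group $C_2$.} Here $p$ is odd, and $\Tr_X=a_2/q+N$, where $N=|A[2](\FF_q)|$. The number $N$ divides $f_A(1)$ and has the same parity. So $N=1$ if $a_2$ is odd, and $N=2$ if $f_A=t^4+q^2$. Let $f_A=(t^2\pm q)^2$. Then $(F-1)^2=0$ on $A[2]$, so $N\ge4$. If $4\nmid1\pm q$, then $N=4$. Otherwise sums of two lattices of depth $0$ or $1$ give $N=4,8,16$. We use the list of supersingular Weil polynomials from~\cite{Wa,MN}, recalled in~\cite[Theorems 2.7 and 2.8]{Ry24}.

Let $q$ be a square. The irreducible polynomials give the trace $2$, except $t^4-qt^2+q^2$. This one gives $0$, and occurs if and only if $p\not\equiv1\pmod{12}$. The other polynomials are $(t^2-x\sqrt q\,t+q)(t^2-y\sqrt q\,t+q)$ with integers $|x|,|y|\le2$. All those with $x=y$ occur. For $x\ne y$ the value $0$ requires $p\equiv3\pmod4$, and the values $\pm1$ require $p\not\equiv1\pmod3$. Up to order and a common sign we get
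\[\begin{array}{c|ccccccccc}
(x,y)&(2,2)&(2,-2)&(2,1)&(2,-1)&(2,0)&(1,1)&(1,-1)&(1,0)&(0,0)\\
\hline
\Tr_X&22&2,6,14&8&4&6\text{ or }10&4&2&4&6
\end{array}\]
For $(2,0)$ we have $4\le N<16$, and a product of curves gives $N=8$.

Let $q$ be a non-square. The polynomials $t^4+xqt^2+q^2$ with $|x|\le2$ always occur. They give $0,2,6$, together with $14$ if $p\equiv1\pmod4$, and $10,18$ if $p\equiv3\pmod4$. The other polynomials exist only for $p=3$ and $p=5$, and in both cases the only new trace is $4$.

\emph{The other classical groups.} By Theorem~\ref{zeta1}, $\Tr_X$ is the number of fixed points in $\EE$, plus $s/q$ for cyclic $G$, or $(s-d)/q$ otherwise. We list the admissible $h$ with $q\mid s$, using the fact that the discriminant of $h$ is $(s-4q)d/q$. If $q$ is a square, then $s=4q$ gives $22$, and also $6$ for $C_3$. The remaining cases are in the table, where it is understood that $p\nmid|G|$.
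\begin{center}
\begin{longtable}{|c|c|c|c|}
\hline
$G$ & type and $s/q$ & $p$ & $\Tr_X$\\
\hline
$C_3$;\ \ $C_6$ & I, $0$ & $p\not\equiv1\ (12)$ & $2$;\ \ $6$\\
$C_3$;\ \ $C_6$ & I, $1$ & $p\equiv2\ (3)$ & $3,7,19$;\ \ $10,16$\\
$C_3$;\ \ $C_6$ & II, $0$ & $p\equiv2\ (3)$ & $6$;\ \ $10,14$\\
$C_3$;\ \ $C_6$ & II, $3$ & $p\equiv2\ (3)$ & $9$;\ \ $14$\\
$C_4$ & I, $0$ & $p\equiv3\ (4)$ & $8,14,18$\\
$C_4$ & I, $1$ & $p\not\equiv1\ (12)$ & $4$\\
$C_4$ & II, $0$ & $p\not\equiv1\ (8)$ & $6$\\
$C_4$ & II, $2$ & $p\equiv3\ (4)$ & $10,18$\\
$Q_8$;\ \ $Q_{12}$;\ \ $\SL_2(\FF_3)$ & I, $0$ & $p\equiv3\ (4)$ & $14,18$;\ \ $8$;\ \ $10$\\
$Q_8$;\ \ $Q_{12}$;\ \ $\SL_2(\FF_3)$ & I, $1$ & $p\not\equiv1\ (3)$ & $4$;\ \ $10$;\ \ $10$\\
\hline
\end{longtable}
\end{center}

If $q$ is not a square and $p\geq5$, then $b=0$ and $q\equiv p\pmod{24}$. Each entry below gives the traces for type I, and then for type II. For $Q_8$ and $\SL_2(\FF_3)$, type I is admissible if and only if $p\not\equiv7\pmod8$, and type II if and only if $p\not\equiv1\pmod8$.
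\begin{center}
\begin{longtable}{|c|c|c|c|c|}
\hline
$p\bmod12$ & $1$ & $5$ & $7$ & $11$\\
\hline
$C_3$ & $2$;\ \ $6$ & $0$;\ \ $0$ & $2$;\ \ $6$ & $0$;\ \ $0$\\
$C_6$ & $6$;\ \ $10,14$ & $2$;\ \ $2,6$ & $6,10$;\ \ $10$ & $2,6$;\ \ $2$\\
$C_4$ & $8,14,18$;\ \ $6$ & $8,14,18$;\ \ $6$ & $4,6,10$;\ \ $2$ & $4,6,10$;\ \ $2$\\
$Q_8$ & $14,18$;\ \ $18,20$ & $14,18$;\ \ $18,20$ & $10,18$;\ \ $18,20$ & $10,18$;\ \ $18,20$\\
$Q_{12}$ & $8$;\ \ none & none;\ \ $14,20$ & $4,6$;\ \ none & none;\ \ $10$\\
$\SL_2(\FF_3)$ & $10$;\ \ $16$ & $6$;\ \ $8$ & $10$;\ \ $16$ & $6$;\ \ $8$\\
\hline
\end{longtable}
\end{center}

If $q$ is an odd power of $3$, then $G$ is $C_4$ or $Q_8$. For $b=0$ the traces are those of the last column, and $s=3q$ gives $4$ and $6$ respectively. If $q$ is an odd power of $2$, then $G=C_3$, the set $\EE$ has no fixed points, and $s/q$ is $0$ or $2$. The union of these lists is the table of Theorem~\ref{main2}.
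\end{proof}

\begin{rem}
The row with trace $10$ in~\cite[Theorem 7.3]{Ry24} is stated for all odd $p$. It is the case $(x,y)=(2,0)$ above, and needs $p\equiv3\pmod4$.
\end{rem}

\end{document}
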